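\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\Id{\operatorname{Id}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Riesz transform on metric cones]{The Riesz transform on metric cones by comparison with the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=(0,\infty)_r\times Y$ be a metric cone of dimension $d\geq3$, and let $H=\Delta+V_0/r^2$, where $V_0$ is smooth on $Y$ and $\Delta_Y+V_0+(d-2)^2/4$ is strictly positive. Hassell and Lin found the exact range of $p$ for which $\nabla H^{-1/2}$ is bounded on $L^p(M)$. We give a short proof of their theorem, including its sharpness, and of the theorem of H.-Q.~Li for $V_0\equiv0$. The proof rests on an identity which writes $r^{-1}H^{-1/2}$ as the inverse square root of an elliptic operator on the cylinder $\RR\times Y$, composed with an average of translations and Poisson operators. The thresholds for $p$ are the points at which this average ceases to converge absolutely.
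\end{abstract}

\maketitle

\section{Introduction}

On $\RR^d$ the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p$ for all $1<p<\infty$. On a metric cone the range can be smaller. Let $(Y,h)$ be a closed connected Riemannian manifold of dimension $d-1\geq2$, and give $M=(0,\infty)\times Y$ the metric $dr^2+r^2h$, so that $\nabla=(\partial_r,r^{-1}\nabla_Y)$. Put $\kappa=(d-2)/2$, and let $V_0$ be a smooth real function on $Y$ such that
\begin{equation}\label{positivity}
A^2:=\Delta_Y+V_0+\kappa^2>0\quad\text{on }L^2(Y).
\end{equation}
The positive square root $A$ has eigenvalues $0<\mu_0<\mu_1\leq\cdots$, with real orthonormal eigenfunctions $u_0,u_1,\dots$. We study
\[
H=-\partial_r^2-\frac{d-1}{r}\partial_r+\frac{\Delta_Y+V_0}{r^2},\qquad T=\nabla H^{-1/2},
\]
where $H$ is the Friedrichs extension from $C_c^\infty(M)$. For $1\leq p\leq\infty$, we call $T$ bounded on $L^p(M)$ if $\|Tf\|_p\leq C\|f\|_p$ for all $f\in L^2\cap L^p$.

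The case of zero potential was settled by H.-Q.~Li \cite{Li}.

\begin{theorem}\label{thmLi}
If $V_0\equiv0$, then $T$ is bounded on $L^p(M)$ exactly when
\begin{equation}\label{Lirange}
1<p<\frac{d}{\max(\frac d2-\mu_1,0)}.
\end{equation}
\end{theorem}

The main purpose of this paper is to give a simple proof of the following theorem of A.~Hassell and P.~Lin \cite[Theorem 1.3]{HL}. The same argument will prove Theorem~\ref{thmLi}.

\begin{theorem}\label{thmmain}
Under condition \eqref{positivity}, $T$ is bounded on $L^p(M)$ whenever
\begin{equation}\label{range}
\frac{d}{\min(1+\frac d2+\mu_0,d)}<p<\frac{d}{\max(\frac d2-\mu_0,0)}.
\end{equation}
If $V_0\not\equiv0$, then $T$ is unbounded on $L^p(M)$ for every other $p\in[1,\infty]$.
\end{theorem}

\begin{remark}
Nothing is lost by taking $Y$ connected. In general $T$ is a direct sum over the components of $Y$, and the set of admissible $p$ is the intersection of the intervals which the two theorems give for the components.
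\end{remark}

\subsection{Strategy of the proof}

The variable $s=\log r$ identifies $M$ with the cylinder $Z=\RR\times Y$, and multiplication by $r^{d/p}$ identifies $L^p(M)$ with $L^p(Z)$. Throughout, we write
\[
\sigma=\frac d2-\frac dp.
\]
Then \eqref{range} says that
\begin{equation}\label{strip}
1<p<\infty\quad\text{and}\quad-\mu_0-1<\sigma<\mu_0.
\end{equation}

The operator $r^{-1}H^{-1/2}$ commutes with dilations, so in each angular mode it is determined by its value on one function. We take a Gaussian, and find in Section~\ref{secformula} that on $L^p(Z)$ the operator becomes
\begin{equation}\label{introcone}
\gamma(A-\partial_s-\sigma)\,\gamma(A+\partial_s+1+\sigma),\qquad
\gamma(\zeta)=\frac{\Gamma(\frac\zeta2)}{\sqrt2\,\Gamma(\frac{\zeta+1}2)}.
\end{equation}
The elliptic operator $L=A^2-\partial_s^2$ on the cylinder has a parallel factorization,
\begin{equation}\label{introcyl}
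L^{-1/2}=(A-\partial_s)^{-1/2}(A+\partial_s)^{-1/2}.
\end{equation}
Moreover $L^{-1/2}$ maps $L^p$ to $W^{1,p}$ for every $1<p<\infty$. This is a standard fact, in which the cone plays no part, and we recall its proof in Section~\ref{secreview}.

In Section~\ref{secbounded} we divide \eqref{introcone} by \eqref{introcyl}. The function $\zeta^{1/2}\gamma(\zeta+c)$ is the Laplace transform of a measure, so the quotient is an average of the operators $e^{-a(A-\partial_s)}e^{-b(A+\partial_s)}$. Their norms on $L^p(Z)$ are $O(e^{-\mu_0(a+b)})$, and under \eqref{strip} the triangle inequality shows that the quotient is bounded. Sharpness is seen by applying \eqref{introcone} to $u_j(y)$ times the indicator function of an interval.

\subsection{Relation to previous work}

Hassell and Lin construct the kernel of $(H+1)^{-1}$ on a blown-up double space. They combine the $b$-calculus, the scattering calculus and uniform estimates for a series of Bessel functions, and they take sharpness from Guillarmou and Hassell \cite{GH}. The endpoint and reverse inequalities of D.~He \cite{He} build on the same construction. Another approach starts from pointwise bounds on the heat kernel of $H$. It was carried out on $\RR^d$, for constant $V_0$, by Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ}, and such bounds on cones were proved by Huang and Zhang \cite{HZ}. The present proof needs no estimate on the resolvent or heat kernel of $H$, no pseudodifferential calculus and no Bessel functions. Its outside inputs are the short-time expansion of the heat kernel on a closed manifold and classical Calder\'on--Zygmund theory.

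Several of the ingredients have earlier sources. The reduction of a single mode to a convolution on the line appears in Hassell and Sikora \cite{HS}. Mellin multipliers given by quotients of Gamma functions are well known for inverse square potentials; see Miao, Su and Zheng \cite{MSZ} and D'Ancona, Gao and Zhang \cite{DGZ}, who use them to bound wave operators on $L^p$. Formula \eqref{introcone} is a conic version of the factorization of Euclidean Riesz potentials into two one-sided fractional integrals, which goes back to Copson \cite{Co} and was developed by Rubin \cite{Ru}. Proposition~\ref{cylinder} is an elementary instance of the boundedness of local Riesz transforms, for which see Bakry \cite{Ba}. Comparing two potentials by showing that their quotient comes from a measure is modelled on Stein's comparison of Riesz and Bessel potentials \cite[Chapter V, \S3]{St}. A different comparison of square roots, due to Dziuba\'nski, treats nonnegative potentials for $p\leq2$; see \cite[Section 3]{Ou}. The step that I have not found in the literature is the division of \eqref{introcone} by \eqref{introcyl}, which treats all the modes at once.

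\section{Review of standard estimates}\label{secreview}

\subsection{The cross section}

Let $q_t(y,y')$ be the kernel of $e^{-tA^2}$ and $d_Y$ the distance on $Y$. We use the heat kernel expansion \cite[Theorem 2.30]{BGV} in the following form. For any $N$, up to an error which is $O(t^N)$ in $C^2(Y\times Y)$ for $0<t\leq1$, the smooth kernel $q_t$ equals $t^{-(d-1)/2}e^{-d_Y^2/4t}$ times a polynomial in $t$ whose coefficients are smooth and supported near the diagonal. Hence, for every $N$,
\begin{equation}\label{heat}
|\nabla^\ell_{y,y'}q_t(y,y')|\leq C_N\,t^{-(d-1+\ell)/2}\Big(1+\frac{d_Y(y,y')^2}{t}\Big)^{-N},\qquad \ell=0,1,2,
\end{equation}
when $0<t\leq1$. For $t\geq1$ we have $q_t(y,y')=\langle e^{-(t-1)A^2}q_{1/2}(y,\cdot),q_{1/2}(y',\cdot)\rangle$, so the left side of \eqref{heat} is $O(e^{-\mu_0^2t})$. As $d_Y$ is bounded, \eqref{heat} holds for all $t>0$.

\begin{lemma}\label{poisson}
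For $1\leq p\leq\infty$, $t>0$ and $u\in L^p(Y)$,
\[
\|e^{-tA^2}u\|_p\leq Ce^{-\mu_0^2t}\|u\|_p,\qquad \|e^{-tA}u\|_p\leq Ce^{-\mu_0t}\|u\|_p.
\]
If $u$ is orthogonal to $u_0$, then $\mu_0$ may be replaced by $\mu_1$.
\end{lemma}

\begin{proof}
For $t\leq1$ the first bound follows from \eqref{heat} and Schur's test. For $t\geq1$ write $e^{-tA^2}=e^{-A^2/2}e^{-(t-1)A^2}e^{-A^2/2}$. The outer factors have bounded kernels, so they map $L^p$ to $L^2$ and $L^2$ to $L^p$. The middle factor has norm $e^{-(t-1)\mu_0^2}$ on $L^2$, and $e^{-(t-1)\mu_1^2}$ on the orthogonal complement of $u_0$. The second bound follows from the first by the subordination formula
\[
e^{-t\mu}=\frac{t}{2\sqrt\pi}\int_0^\infty e^{-\tau\mu^2}e^{-t^2/4\tau}\tau^{-3/2}\,d\tau,\qquad\mu>0.\qedhere
\]
\end{proof}

\subsection{The cylinder}

Give $Z=\RR_s\times Y$ the product metric, with gradient $D=(\partial_s,\nabla_Y)$ and distance $\rho$. Let $L=A^2-\partial_s^2$. Its quadratic form is at least $\mu_0^2\|w\|_2^2$, and differs from $\|Dw\|_2^2$ by $O(\|w\|_2^2)$. Therefore
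\begin{equation}\label{coercive}
\|L^{1/2}w\|_2\simeq\|w\|_2+\|Dw\|_2,\qquad w\in W^{1,2}(Z).
\end{equation}

We use the Calder\'on--Zygmund theorem \cite[Chapter III]{CW}: on a doubling metric measure space, an $L^2$-bounded operator with off-diagonal kernel $K$ is bounded on $L^p$ for $1<p<\infty$, provided that $K$ and its transpose satisfy
\begin{equation}\label{hormander}
\sup_{z',z''}\int_{\rho(z,z')>2\rho(z',z'')}|K(z,z')-K(z,z'')|\,dz<\infty.
\end{equation}
Balls of radius $R$ in $Z$ have volume comparable to $\min(R^d,R)$. So $Z$ is doubling, and by the mean value theorem both conditions hold if $|D_{z,z'}K|\leq C\rho^{-d-1}$.

\begin{proposition}\label{cylinder}
If $1<p<\infty$, then $\|L^{-1/2}F\|_{W^{1,p}(Z)}\leq C\|F\|_p$ for all $F\in L^2(Z)\cap L^p(Z)$.
\end{proposition}

\begin{proof}
We have $L^{-1/2}=\int_0^\infty e^{-tL}(\pi t)^{-1/2}dt$, and $e^{-tL}$ has the kernel
\[
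Q_t=(4\pi t)^{-1/2}e^{-(s-s')^2/4t}q_t(y,y').
\]
By Lemma~\ref{poisson}, $L^{-1/2}$ is bounded on $L^p$. By \eqref{heat},
\[
|D^\ell_{z,z'}Q_t|\leq C_Nt^{-(d+\ell)/2}(1+\rho^2/t)^{-N},\qquad \ell=0,1,2.
\]
Integrating in $t$, we see that derivatives of order $\ell\leq2$ of the kernel of $L^{-1/2}$ are $O(\rho^{1-d-\ell})$. Let $X$ be $\partial_s$ or a smooth vector field on $Y$. Then $XL^{-1/2}$ is bounded on $L^2$ by \eqref{coercive}, and its kernel $K$ satisfies $|D_{z,z'}K|\leq C\rho^{-d-1}$ for $\rho\leq1$. The same bound holds for $\rho\geq1$, because the estimate on $Q_t$ remains true with an extra factor $e^{-\mu_0^2t/2}$, which makes these kernels decay faster than any power of $\rho$. Hence $XL^{-1/2}$ is bounded on $L^p$. Finitely many such $X$ span every tangent space of $Z$.
\end{proof}

\section{Construction of $H^{-1/2}$}\label{secformula}

\subsection{The operators $H$ and $T$}

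From now on $r=e^s$. The map $U_pf=r^{d/p}f$ is an isometry of $L^p(M)$ onto $L^p(Z)$. Direct differentiation gives $Hv=r^{-\kappa-2}L(r^\kappa v)$, and so
\[
\langle Hv,v\rangle_{L^2(M)}=\langle L(r^\kappa v),r^\kappa v\rangle_{L^2(Z)},\qquad v\in C_c^\infty(M).
\]
Using \eqref{coercive}, cutting off in $s$ and smoothing, we see that the form domain of $H$ consists of those $v\in L^2(M)$ for which $r^\kappa v\in W^{1,2}(Z)$. On this domain
\[
\|v/r\|_2+\|\nabla v\|_2\leq C\|H^{1/2}v\|_2.
\]
Thus $H^{1/2}$ is injective with dense range, and both $T$ and
\[
S=r^{-1}H^{-1/2}
\]
extend to bounded operators on $L^2(M)$, with $Tf=\nabla(rSf)$ in the sense of distributions. Writing $S_p=U_pSU_p^{-1}$, we obtain
\begin{equation}\label{gradient}
U_pTf=\Big(\partial_s+1-\frac dp,\ \nabla_Y\Big)S_pU_pf,\qquad f\in L^2(M).
\end{equation}

\subsection{The symbol}

Say that a bounded operator on $L^2(Z)$ has \emph{symbol} $m_j(\xi)$ if, for each $j$, it acts on the functions $G(s)u_j(y)$ by multiplying $\widehat G(\xi)=\int e^{-is\xi}G(s)\,ds$ by $m_j(\xi)$. An operator is determined by its symbol, and symbols multiply under composition. For example, $L^{-1/2}$ has symbol $(\mu_j^2+\xi^2)^{-1/2}$. Let $\gamma$ be as in \eqref{introcone}.

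\begin{proposition}\label{symbol}
The operator $S_2$ has symbol $\gamma(\mu_j-i\xi)\,\gamma(\mu_j+1+i\xi)$.
\end{proposition}

\begin{proof}
The orthogonal projection onto the functions $g(r)u_j(y)$ preserves $C_c^\infty(M)$ and commutes there with $H$. It therefore commutes with the Friedrichs extension, and with $S$. Since $H$ is homogeneous of degree $-2$, the bounded operator $S_2$ also commutes with translations in $s$. So $S_2$ has a symbol $m_j$, and it suffices to evaluate it on one function whose Fourier transform has no zeros.

Write $\mu=\mu_j$ and put
\[
\phi_t=t^{-\mu-1}r^{\mu-\kappa}e^{-r^2/4t}u_j(y),\qquad t>0.
\]
From $H(r^{\mu-\kappa}g\,u_j)=-r^{\mu-\kappa}\big(g''+\frac{2\mu+1}{r}g'\big)u_j$ we get $H\phi_t=-\partial_t\phi_t$ pointwise. The curve $t\mapsto\phi_t$ is $C^1$ in $L^2(M)$, and $r^\kappa\phi_t\in W^{1,2}(Z)$ because $\mu>0$. Hence $\phi_t$ lies in the domain of $H$, and $e^{-tH}\phi_1=\phi_{1+t}$. Since $\|\phi_t\|_2=Ct^{-(\mu+1)/2}$, the integral $\int_0^\infty\phi_{1+t}(\pi t)^{-1/2}dt$ converges absolutely in $L^2(M)$. By the spectral theorem it equals $H^{-1/2}\phi_1$.

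The Fourier transform in $s$ is integration against $r^{-i\xi}\,dr/r$. Omitting the factor $u_j$, the transforms of $U_2\phi_1$ and $U_2(\phi_t/r)$ are respectively
\[
2^{\mu-i\xi}\,\Gamma\Big(\frac{\mu+1-i\xi}2\Big)\qquad\text{and}\qquad
2^{\mu-1-i\xi}\,\Gamma\Big(\frac{\mu-i\xi}2\Big)\,t^{-(\mu+2+i\xi)/2}.
\]
The first has no zeros. By Fubini's theorem and the Beta integral,
\[
m_j(\xi)=\frac{\Gamma(\frac{\mu-i\xi}2)}{2\,\Gamma(\frac{\mu+1-i\xi}2)}\int_0^\infty(1+t)^{-\frac{\mu+2+i\xi}2}\frac{dt}{\sqrt{\pi t}}
=\frac{\Gamma(\frac{\mu-i\xi}2)\,\Gamma(\frac{\mu+1+i\xi}2)}{2\,\Gamma(\frac{\mu+1-i\xi}2)\,\Gamma(\frac{\mu+2+i\xi}2)}.\qedhere
\]
\end{proof}

\subsection{A formula for $H^{-1/2}$}

Define two semigroups on the cylinder by
\[
(P_t^\pm F)(s,\cdot)=e^{-tA}F(s\pm t,\cdot).
\]
Their symbols are $e^{-t(\mu_j\mp i\xi)}$, and by Lemma~\ref{poisson} their norms on $L^p(Z)$ are at most $Ce^{-\mu_0t}$. Call a function $\psi$ on $(0,\infty)$ \emph{admissible} if $\int_0^\infty|\psi(t)|e^{-\mu_0t}dt<\infty$. For such $\psi$, the operators
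\[
P^\pm[\psi]=\int_0^\infty\psi(t)P_t^\pm\,dt
\]
are bounded on $L^p(Z)$ for all $1<p<\infty$, by Minkowski's inequality. Their symbols are $\widetilde\psi(\mu_j\mp i\xi)$, where $\widetilde\psi(\zeta)=\int_0^\infty e^{-\zeta t}\psi(t)\,dt$ is the Laplace transform.

We shall use the functions
\[
\alpha(t)=\frac1{\sqrt{\pi t}},\qquad\beta_c(t)=\sqrt{\frac2\pi}\,\frac{e^{-ct}}{\sqrt{1-e^{-2t}}}.
\]
The first is admissible, and the second is admissible exactly when $c>-\mu_0$. Their Laplace transforms are
\[
\widetilde\alpha(\zeta)=\zeta^{-1/2},\qquad\widetilde\beta_c(\zeta)=\gamma(\zeta+c),
\]
the latter being a Beta integral in the variable $e^{-2t}$. Proposition~\ref{symbol} therefore says that
\begin{equation}\label{S2}
S_2=P^+[\beta_0]\,P^-[\beta_1].
\end{equation}
Now $U_p=e^{-\sigma s}U_2$ and $e^{-\sigma s}P_t^\pm e^{\sigma s}=e^{\pm\sigma t}P_t^\pm$. Multiplication by $e^{-\sigma s}$ is continuous on $L^2_{\rm loc}(Z)$, so it may be taken inside the integrals in \eqref{S2}. Hence, if $-\mu_0-1<\sigma<\mu_0$,
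\begin{equation}\label{Sp}
S_pF=P^+[\beta_{-\sigma}]\,P^-[\beta_{1+\sigma}]F,\qquad F\in C_c^\infty(Z).
\end{equation}
This is the precise form of \eqref{introcone}.

\section{The boundedness of the Riesz transform}\label{secbounded}

\subsection{Comparison with the cylinder}

\begin{lemma}\label{divide}
If $c>-\mu_0$, then $\eta_c=(\beta_c-\alpha)'$ is admissible, and
\[
\widetilde\beta_c(\zeta)=\zeta^{-1/2}\big(1+\widetilde\alpha(\zeta)\,\widetilde\eta_c(\zeta)\big),\qquad\Re\zeta\geq\mu_0.
\]
\end{lemma}

\begin{proof}
The ratio $\beta_c/\alpha=e^{-ct}\big(2t/(1-e^{-2t})\big)^{1/2}$ is smooth up to $t=0$, where it equals $1$. So $\beta_c-\alpha=O(t^{1/2})$ and $\eta_c=O(t^{-1/2})$ as $t\to0$. As $t\to\infty$ both functions are $O(1+e^{-ct})$. Thus $\eta_c$ is admissible, and integration by parts gives $\widetilde\beta_c(\zeta)-\zeta^{-1/2}=\zeta^{-1}\widetilde\eta_c(\zeta)$.
\end{proof}

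\begin{proposition}\label{sufficient}
Let $1<p<\infty$. The estimate $\|Tf\|_p\leq C\|f\|_p$ holds
\begin{enumerate}
\item[\rm(i)] for all $f\in C_c^\infty(M)$, if $-\mu_0-1<\sigma<\mu_0$;
\item[\rm(ii)] for all $f\in C_c^\infty(M)$ such that $f(r,\cdot)\perp u_0$ for every $r$, if $-\mu_1-1<\sigma<\mu_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), Lemma~\ref{divide} applies with $c=-\sigma$ and with $c=1+\sigma$. So
\[
B=\big(\Id+P^+[\alpha]\,P^+[\eta_{-\sigma}]\big)\big(\Id+P^-[\alpha]\,P^-[\eta_{1+\sigma}]\big)
\]
is bounded on $L^2(Z)$ and on $L^p(Z)$. Since $(\mu_j-i\xi)^{-1/2}(\mu_j+i\xi)^{-1/2}=(\mu_j^2+\xi^2)^{-1/2}$, the lemma also shows that $L^{-1/2}B$ and $P^+[\beta_{-\sigma}]P^-[\beta_{1+\sigma}]$ have the same symbol. By \eqref{Sp},
\[
S_pF=L^{-1/2}BF,\qquad F=U_pf.
\]
Now \eqref{gradient} and Proposition~\ref{cylinder} give
\[
\|Tf\|_p\lesssim\|L^{-1/2}BF\|_{W^{1,p}(Z)}\lesssim\|BF\|_p\lesssim\|f\|_p.
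\]

In case (ii), restrict all operators to the invariant subspace of functions with $F(s,\cdot)\perp u_0$. Only the modes $j\geq1$ occur there, and $P_t^\pm$ has norm at most $Ce^{-\mu_1t}$ by Lemma~\ref{poisson}. So $\mu_1$ may replace $\mu_0$ in the definition of admissibility, in \eqref{Sp} and in Lemma~\ref{divide}, and the same proof applies.
\end{proof}

\subsection{Unboundedness}

\begin{proposition}\label{necessary}
Suppose that $T$ is bounded on $L^p(M)$, where $1\leq p\leq\infty$, and let $j\geq0$. Then $1<p<\infty$ and $\sigma>-\mu_j-1$. Moreover $\sigma<\mu_j$, except possibly when $V_0\equiv0$ and $j=0$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_j$. Let $f=U_2^{-1}(Gu_j)$, where $G(s)$ is bounded and compactly supported, so that $f\in L^2\cap L^p$. By \eqref{S2}, $S_2(Gu_j)=wu_j$ with
\[
w(s)=\int_0^\infty\!\!\int_0^\infty\beta_0(a)\beta_0(b)e^{-\mu a-(\mu+1)b}G(s+a-b)\,da\,db.
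\]
Thus $w=k*G$ for a function $k\in L^1(\RR)$. In the variables $x=b-a$ and $t=\min(a,b)$ we find
\[
k(x)=\begin{cases}e^{\mu x}\,\theta(-x),&x<0,\\ e^{-(\mu+1)x}\,\theta(x),&x>0,\end{cases}
\qquad
\theta(x)=\int_0^\infty\beta_0(t)\beta_0(t+x)e^{-(2\mu+1)t}\,dt.
\]
The function $\beta_0$ decreases to a positive limit, and $\beta_0^2$ is not integrable at $0$. So $\theta(x)$ has a finite positive limit as $x\to\infty$, and $k(x)\to+\infty$ as $x\to0$. By \eqref{gradient},
\begin{equation}\label{onemode}
U_2Tf=\big((w'-\kappa w)u_j,\ w\nabla_Yu_j\big).
\end{equation}

To exclude $p=1$, take $G=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}$ and let $\varepsilon\to0$. Then $\|f\|_1$ and $\|w\|_{L^1(\RR)}$ stay bounded, whereas $w(0)=\varepsilon^{-1}\int_{-\varepsilon}^0k\to\infty$. Since $w(0)\leq\int_0^1(|w|+|w'|)$, it follows from \eqref{onemode} that $\|Tf\|_1\to\infty$.

For the remaining claims take $G=\mathbf 1_{[0,1]}$, so that
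\[
w(s)=\int_{s-1}^sk(x)\,dx,\qquad w'(s)=k(s)-k(s-1).
\]
Near $s=0$ the function $w$ is bounded and $w'$ is not, which excludes $p=\infty$. Next, the behaviour of $k$ at $\pm\infty$ gives constants $c_\pm>0$ such that, uniformly on $Y$,
\begin{align*}
e^{(\mu+1)s}\,U_2Tf&\longrightarrow c_+\big(-(\mu+1+\kappa)u_j,\ \nabla_Yu_j\big)&&\text{as }s\to+\infty,\\
e^{-\mu s}\,U_2Tf&\longrightarrow c_-\big((\mu-\kappa)u_j,\ \nabla_Yu_j\big)&&\text{as }s\to-\infty.
\end{align*}
By hypothesis $U_pTf=e^{-\sigma s}U_2Tf$ belongs to $L^p(Z)$, and $p<\infty$. The first limit is not identically zero, so $\sigma>-\mu-1$. The second forces $\sigma<\mu$ unless $\mu=\kappa$ and $u_j$ is constant. In that event $A^2u_j=\kappa^2u_j$ gives $V_0\equiv0$, and then $j=0$.
\end{proof}

\subsection{Proofs of main results}

For $1<p<\infty$ the space $C_c^\infty(M)$ is dense in $L^2\cap L^p$. As $T$ is bounded on $L^2$, it suffices to prove the $L^p$ estimates on $C_c^\infty(M)$.

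\begin{proof}[Proof of Theorem~\ref{thmmain}]
Recall that \eqref{range} is equivalent to \eqref{strip}. This condition is sufficient by Proposition~\ref{sufficient}(i). If $V_0\not\equiv0$, it is necessary by Proposition~\ref{necessary} with $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLi}]
Here $\mu_0=\kappa$ and $u_0$ is constant. Condition \eqref{Lirange} says that $1<p<\infty$ and $\sigma<\mu_1$, so it is necessary by Proposition~\ref{necessary} with $j=1$.

Conversely, assume \eqref{Lirange}. Let $f\in C_c^\infty(M)$ and let $g(r)$ be the mean of $f(r,\cdot)$, so that $\|g\|_p\leq\|f\|_p$. Since $\sigma>-d/2>-\mu_1-1$, Proposition~\ref{sufficient}(ii) gives $\|T(f-g)\|_p\lesssim\|f\|_p$. By Proposition~\ref{symbol} with $j=0$, the function $|Tg|$ is radial and depends only on $g$ and $d$, not on $Y$. To estimate it we may therefore take $Y$ to be the unit sphere. Then $H$ is the Laplacian of $\RR^d$, because $C_c^\infty(\RR^d\setminus\{0\})$ is dense in $W^{1,2}(\RR^d)$. The boundedness of the Euclidean Riesz transform \cite[Chapters II and III]{St} now gives $\|Tg\|_p\lesssim\|g\|_p$.
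\end{proof}

\end{document}
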